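\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spanop}{span}

\begin{document}

\title[The Payne-P\'olya-Weinberger bound on minimal submanifolds]
{The Payne-P\'olya-Weinberger bound on minimal submanifolds:
sharp for the first four ratios, false in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Payne-P\'olya-Weinberger conjecture predicts that the Dirichlet eigenvalues of a
bounded domain in $\R^n$ satisfy
$$
\frac{\lambda_{m+1}}{\lambda_m}\le\Gamma_n\coloneqq
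\left(\frac{j_{n/2,1}}{j_{n/2-1,1}}\right)^2,\quad m=1,2,3,\cdots.
$$
The classical bound $1+4/n$, which it would sharpen, holds on every $n$-dimensional
minimal submanifold of a Euclidean space. We prove that the sharp bound $\Gamma_n$ holds
on all these submanifolds for $m\le4$, in every dimension and codimension. We then show
that the conjecture is false in this class: for every $n\ge200$ it fails at
$m=n(n+1)/2$ on the cone over the Veronese embedding of $\R P^{n-1}$. Among minimal
cones, the largest excess over $\Gamma_n$ has exact order $n^{-7/3}$, and no excess
occurs before an index of order $n^{5/3}$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $M$ be a Riemannian manifold of dimension $n\ge2$ without boundary, and let
$\Omega\subset M$ be a non-empty, relatively compact open set. We study the problem
\begin{equation}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
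u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Its eigenvalues, repeated according to multiplicity, are written
$\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$, and $u_1,u_2,\cdots$ are corresponding
real orthonormal eigenfunctions. With $j_{\mu,k}$ the $k$-th positive zero of the Bessel
function $J_\mu$, set
$$
\nu=\frac n2-1,\qquad \Gamma_n=\left(\frac{j_{\nu+1,1}}{j_{\nu,1}}\right)^2 .
$$
This is the value of $\lambda_2/\lambda_1$ for a ball in $\R^n$.

For $M=\R^n$, the work of Payne, P\'olya and Weinberger \cite{PPW} and Thompson \cite{Th}
gives
\begin{equation}\label{classical}
\frac{\lambda_{m+1}(\Omega)}{\lambda_m(\Omega)}\le1+\frac4n,\quad m=1,2,3,\cdots,
\end{equation}
and it led to the following prediction for the best constant.

\begin{conjecture}[Payne-P\'olya-Weinberger Conjecture]\label{conj}
Every bounded domain $\Omega\subset\R^n$ satisfies
\begin{equation}\label{ppw}
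\frac{\lambda_{m+1}(\Omega)}{\lambda_m(\Omega)}\le\Gamma_n
\end{equation}
for all $m\ge1$.
\end{conjecture}

Ashbaugh and Benguria proved \eqref{ppw} for $m=1$ in \cite{AB92a,AB92b} and for $m=2,3$
in \cite{AB91,AB93}. The case $m=4$ was settled recently by Song and Zhang \cite{SZ}; see
also \cite{Fourth}. Huang, Song, Zhou and Zou \cite{HSZZ1} then proved the conjecture for
all $m$ when $n=2$. The stronger statement with $\lambda_{2m}$ in place of
$\lambda_{m+1}$ was disproved by He, Tang and Zhang \cite{HTZ}.

The bound \eqref{classical} does not depend on flatness. Its proof uses only that the
coordinate functions are harmonic and that their squared gradients add up to $n$. These
properties hold on every \emph{minimal submanifold}, by which we mean a manifold $M$ with
an isometric immersion $x:M\to\R^N$ such that $\Delta x=0$. Cheng \cite{Ch} extended the
inequality of \cite{PPW} to minimal hypersurfaces. Chen and Cheng \cite{CC} and El Soufi,
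Harrell and Ilias \cite{EHI} showed that Yang's stronger inequality holds in every
codimension with the Euclidean constant. It is therefore natural to ask whether the sharp
bound \eqref{ppw} is equally general. We show that this is so for the indices known in
$\R^n$ for every $n$, but not for all indices.

\begin{theorem}\label{positive}
Let $\Omega$ be a non-empty, relatively compact open subset of an $n$-dimensional minimal
submanifold of $\R^N$, where $N\ge n\ge2$. Then \eqref{ppw} holds for $m=1,2,3,4$, and the
constant is optimal. If $\Omega$ is connected and equality holds for $m=1$, then $\Omega$
is a flat $n$-dimensional ball up to a null set.
\end{theorem}

\begin{theorem}\label{negative}
Let $n\ge200$ and $N=n(n+1)/2-1$. There is a smooth, connected, relatively compact domain
$\Omega$ in an embedded $n$-dimensional minimal submanifold of $\R^N$ such that
$$
\frac{\lambda_{m+1}(\Omega)}{\lambda_m(\Omega)}>\Gamma_n
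\quad\text{for }m=\frac{n(n+1)}2 .
$$
For all sufficiently large $n$, there are such a domain and an index $m$ for which the
ratio exceeds $\Gamma_n\exp(\frac1{10}\nu^{-7/3})$.
\end{theorem}

The examples are truncations of a minimal cone. For a closed connected
$(n-1)$-dimensional minimal submanifold $\Sigma$ of the unit sphere $\Sph^{N-1}$, let
$C_\Sigma$ be the unit cone over $\Sigma$ with its vertex removed. Its Dirichlet
eigenvalues are defined by the min-max principle on $C_c^\infty(C_\Sigma)$. The order
$\nu^{-7/3}$ is optimal among all such cones.

\begin{theorem}\label{cones}
Let $n\ge200$. For every $\Sigma$ as above and every $m\ge1$,
$$
\frac{\lambda_{m+1}(C_\Sigma)}{\lambda_m(C_\Sigma)}\le\Gamma_n\exp\bigl(14\nu^{-7/3}\bigr).
$$
If $m\le\frac38\nu^{5/3}$, then $C_\Sigma$ satisfies \eqref{ppw}.
\end{theorem}

We do not settle Conjecture \ref{conj} itself, since our examples are not flat. They do
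restrict how it can be proved. The domain in Theorem \ref{negative} satisfies Yang's
inequality, every open subset of it satisfies the Ashbaugh-Benguria inequality, and the
quadratic-form inequality of \cite{SZ} holds on it for every center. Hence, for $n\ge200$,
no argument based only on these facts, nodal decompositions and the min-max principle can
give \eqref{ppw} for all $m$.

For Theorem \ref{positive} we use no rearrangement. We show that on a minimal submanifold
the energy identity of \cite{SZ} acquires one new term, and that this term is
non-negative. The counterexample comes from a cancellation. The lowest frequencies of a
cone are the zeros $j_{\nu_\ell,1}$, where the orders $\nu=\nu_0<\nu_1<\cdots$ are
determined by $\Sigma$. For the flat ball, $\nu_{\ell+1}/\nu_\ell$ drops by about
$\nu^{-2}$ at each of the first steps. For the Veronese cone it drops by only
$O(\nu^{-3})$. On the other hand, $\log j_{\mu,1}$ is a strictly convex function of
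$\log\mu$, and this raises the ratio of consecutive zeros by an amount of order
$\nu^{-8/3}$. In high dimensions the second effect wins.

Section \ref{section2} collects the facts we need about minimal submanifolds and Bessel
zeros. Section \ref{section3} contains the energy identity and the case $m=1$. Theorems
\ref{positive}, \ref{negative} and \ref{cones} are proved in Sections \ref{section4},
\ref{section5} and \ref{section6}, respectively.

\section{Preliminaries}\label{section2}

Let $x:M\to\R^N$ be a minimal submanifold. Since $x$ is harmonic, $M$ has no compact
component, so $\lambda_1(\Omega)>0$. Dilations of $\R^N$ preserve minimality and
eigenvalue ratios. For $\tau\in\R$ and $f,h\in H_0^1(\Omega)$, put
$$
q_\tau(f,h)=\int_\Omega(\nabla f\cdot\nabla h-\tau fh),\qquad q_\tau(f)=q_\tau(f,f).
$$

\begin{lemma}\label{radial}
Let $A\in\R^N$, $r=|x-A|$ and $\vartheta=|\nabla r|^2\in[0,1]$. Every level set of $r$ is
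null. If $Y$ and $g$ are Lipschitz and piecewise smooth, then almost everywhere
$$
\dv\bigl(Y(r)\nabla r\bigr)=Y'\vartheta+\frac{n-\vartheta}{r}Y,\qquad
\sum_{i=1}^N\Bigl|\nabla\Bigl(g(r)\frac{x_i-A_i}{r}\Bigr)\Bigr|^2
=g'^2\vartheta+\frac{n-\vartheta}{r^2}g^2 .
$$
\end{lemma}

\begin{proof}
Since $\Delta x=0$ and $\sum_i|\nabla x_i|^2=n$, we have $\Delta r^2=2n$. The Hessian of a
smooth function vanishes almost everywhere on each of its level sets, so the level sets of
$r$ are null. The two formulas follow from $\Delta r=(n-\vartheta)/r$ and
$\sum_i(x_i-A_i)\nabla x_i=r\nabla r$.
\end{proof}

Recall that $j_{\mu,k}>\mu$, and that $j_{\mu,k}$ is smooth and strictly increasing in
$\mu\ge0$; see \cite[Chapter XV]{Wa}. The next lemma is classical (compare \cite{AB92a}).

\begin{lemma}\label{sturm}
Let $0\le\mu<\mu'$. Then $J_\mu$ has a zero between any two consecutive positive zeros of
$J_{\mu'}$, and
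$$
\frac{j_{\mu',k}}{j_{\mu',1}}<\frac{j_{\mu,k}}{j_{\mu,1}},\quad k\ge2 .
$$
\end{lemma}

\begin{proof}
The function $w(t)=J_\mu(ce^t)$ solves $w''+(c^2e^{2t}-\mu^2)w=0$. Sturm's comparison
theorem with $c=1$ gives the first assertion. Next, $j_{\mu,1}^2$ is the minimum of
$$
\frac{\int_0^1(f'^2+\mu^2r^{-2}f^2)\,r\,dr}{\int_0^1f^2\,r\,dr},\qquad f(1)=0 .
$$
Testing with $J_{\mu'}(j_{\mu',1}r)$ gives $j_{\mu',1}^2-j_{\mu,1}^2>\mu'^2-\mu^2$. Hence
$j_{\mu',1}^2e^{2t}-\mu'^2>j_{\mu,1}^2e^{2t}-\mu^2$ for $t\ge0$. Now apply Sturm's theorem
to $J_{\mu'}(j_{\mu',1}e^t)$ and $J_\mu(j_{\mu,1}e^t)$, which both vanish at $t=0$.
\end{proof}

Qu and Wong \cite{QW} proved that, for $\mu>0$,
$$
0<j_{\mu,k}-\mu-2^{-1/3}|\mathsf a_k|\,\mu^{1/3}
<\tfrac3{20}\,2^{1/3}\mathsf a_k^2\,\mu^{-1/3},
$$
where $\mathsf a_1=-2.3381\ldots$, $\mathsf a_2=-4.0879\ldots$ are the first zeros of the
Airy function. For $\mu\ge99$ we have $\mu^{2/3}>21$, and therefore
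\begin{equation}\label{zeros}
1.85\mu^{1/3}<j_{\mu,1}-\mu<1.91\mu^{1/3},\qquad
3.24\mu^{1/3}<j_{\mu,2}-\mu<3.4\mu^{1/3}.
\end{equation}

We now quantify the convexity mentioned in the introduction. As in Elbert's work
\cite{El} on the concavity of Bessel zeros, we differentiate Watson's formula.

\begin{lemma}\label{convexity}
Let $\Phi(s)=\log j_{\mu,1}$, where $\mu=e^s$. If $\mu\ge99$, then
$$
\frac9{10}\le\Phi'(s)\le1,\qquad \frac23\mu^{-2/3}\le\Phi''(s)\le2\mu^{-2/3}.
$$
\end{lemma}

\begin{proof}
Write $j=j_{\mu,1}$ and $y=\mu/j<1$. Watson's formula \cite[\S15.6]{Wa} reads
$$
\frac{dj}{d\mu}=2j\int_0^\infty K_0(2j\sinh t)e^{-2\mu t}\,dt,\qquad
K_0(z)=\int_0^\infty e^{-z\cosh v}\,dv .
$$
Let $K_1=-K_0'$, $w=t/(2\mu)$ and $z=2j\sinh w$. For fixed $t$ we have
$\partial_s\log z=\Phi'-w\coth w$. Thus
\begin{equation}\label{watson}
\Phi'=\int_0^\infty K_0(z)e^{-t}\,dt,\qquad
\Phi''=\int_0^\infty zK_1(z)\,(w\coth w-\Phi')\,e^{-t}\,dt .
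\end{equation}
We shall use the elementary integrals
\begin{equation}\label{integrals}
\int_0^\infty\! K_0(z)e^{-z}dz=\int_0^\infty\!\frac{dv}{1+\cosh v}=1,\quad
\int_0^\infty\! zK_1(z)e^{-z}dz=\int_0^\infty\!\frac{\cosh v\,dv}{(1+\cosh v)^2}=\frac23 .
\end{equation}

Since $z\ge t/y$ and $K_0$ decreases, $\Phi'\le\int_0^\infty y\,(y+\cosh v)^{-1}dv$. The
right-hand side is concave in $y$. By \eqref{integrals}, its value and derivative at $y=1$
are $1$ and $2/3$. Hence
\begin{equation}\label{upper slope}
\Phi'\le1-\tfrac23(1-y).
\end{equation}
Next, $j\ge\mu+\frac12$ gives $t+w\le t/y\le z$, so that
$$
e^{-t}\,dt=\frac{y\,e^{-t}}{\cosh w}\,dz\ge y\,e^{-z}\,dz .
$$
Insert this into \eqref{watson}, and use \eqref{integrals}, \eqref{upper slope} and
$w\coth w\ge1$. We obtain
$$
\Phi'\ge y,\qquad \Phi''\ge\tfrac23y(1-\Phi')\ge\tfrac49y(1-y).
$$
Since $zK_1(z)\le1$ and $w\coth w\le1+w^2/3$, we also have
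$\Phi''\le1-y+1/(6\mu^2)$.

Finally, write $y=1/(1+\varepsilon)$. By \eqref{zeros},
$1.85\mu^{-2/3}<\varepsilon<1.91\mu^{-2/3}<0.1$. So $y>0.9$, $1-y<\varepsilon$ and
$y(1-y)>\varepsilon/1.21>\frac32\mu^{-2/3}$. The stated bounds follow.
\end{proof}

\section{The trial function and an energy identity on minimal submanifolds}\label{section3}

Put $\alpha=j_{\nu,1}$, $\beta=j_{\nu+1,1}$ and $d=\beta^2-\alpha^2$. For $0<r<1$, define
$$
\phi(r)=r^{-\nu}J_\nu(\alpha r),\quad b=\frac{\phi'}{\phi},\quad
g(r)=\frac{J_{\nu+1}(\beta r)}{J_\nu(\alpha r)},\quad
\delta(r)=\frac1{r^2}\Bigl(1-\frac{rg'}{g}\Bigr).
$$
Here $g$ is the trial function of Ashbaugh and Benguria. Bessel's equation gives
\begin{equation}\label{odes}
b'+b^2+\frac{n-1}rb+\alpha^2=0,\qquad
g''+\Bigl(\frac{n-1}r+2b\Bigr)g'+\Bigl(d-\frac{n-1}{r^2}\Bigr)g=0 .
\end{equation}
The use of product formulas in the next proof follows \cite{AB92a,LTZ,HSZZ1}.

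\begin{lemma}\label{trial}
The function $g$ extends to an odd analytic function near $[-1,1]$. It is strictly
increasing on $[0,1]$, and $g'(1)=0$. Moreover,
$$
d>n+5,\qquad \delta\le1\quad\text{and}\quad -\frac{nb}r\ge\alpha^2\quad\text{on }(0,1).
$$
\end{lemma}

\begin{proof}
Let $a_k=j_{\nu,k}/\alpha$ and $c_k=j_{\nu+1,k}/\beta$. Then $a_1=c_1=1$, and
$1<c_k<a_k$ for $k\ge2$ by Lemma \ref{sturm}. The product formula for Bessel functions
shows that $g$ is a positive multiple of
$$
r\prod_{k\ge2}\frac{1-r^2/c_k^2}{1-r^2/a_k^2},
$$
and that
$$
-\frac br=\sum_{k\ge1}\frac2{a_k^2-r^2},\qquad
\delta=\sum_{k\ge2}\Bigl(\frac2{c_k^2-r^2}-\frac2{a_k^2-r^2}\Bigr).
$$
Thus $-b/r$ increases on $(0,1)$, and $\delta'>0$ on $(0,1]$. By \eqref{odes},
$-b/r\to\alpha^2/n$ as $r\to0$, which proves the last inequality.

Near $r=1$ we have $b=(r-1)^{-1}+O(1)$. The second equation in \eqref{odes} therefore
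forces
$$
g'(1)=0,\qquad 3g''(1)+(d-n+1)g(1)=0 .
$$
Hence $\delta\le\delta(1)=1$, and $rg'/g=1-r^2\delta>0$ on $(0,1)$. Differentiating the
last identity at $r=1$ gives $(d-n+1)/3=2+\delta'(1)>2$.
\end{proof}

Extend $g$ by $\gamma=g(1)$ on $[1,\infty)$ and put $p=\gamma^2-g^2$. For $A\in\R^N$, let
$r=|x-A|$ and $F_A=g(r)(x-A)/r$. The components $F_{A,i}$ are bounded Lipschitz functions
on $M$. When $M=\R^n$, the following identity is \cite[Proposition 3.2]{SZ}, which builds
on \cite{LTZ}. The new point is the term $(1-\vartheta)S$ and its sign.

\begin{proposition}\label{identity}
For every $A\in\R^N$ and $u\in H_0^1(\Omega)$,
\begin{equation}\label{energy}
\begin{aligned}
\gamma^2q_{\alpha^2}(u)-\sum_{i=1}^Nq_{\beta^2}(F_{A,i}u)
&=\int_{\{r<1\}}\Bigl(p\,|\nabla u-ub\nabla r|^2+(1-\vartheta)S(r)\,u^2\Bigr)\\
&\quad+\gamma^2\int_{\{r>1\}}\Bigl(d-\frac{n-\vartheta}{r^2}\Bigr)u^2,
\end{aligned}
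\end{equation}
where
$$
S=(d-n\delta)\,g^2+\Bigl(-\frac{nb}r-\alpha^2\Bigr)p\ \ge\ 5g^2 .
$$
In particular, the left-hand side of \eqref{energy} is non-negative.
\end{proposition}

\begin{proof}
At $r=1$, the function $p$ has a double zero and $b$ has a simple pole. So
$\sqrt p\,b$ and $S$ are bounded, both sides are continuous on $H_0^1(\Omega)$, and we may
assume that $u\in C_c^\infty(\Omega)$.

Let $Y=p'/2+pb$, with every term containing $p$ set to zero for $r\ge1$. Expanding
$\nabla(F_{A,i}u)$ and completing the square, we write the integrand on the left as
$$
p\,|\nabla u-ub\nabla r|^2+Y\nabla r\cdot\nabla(u^2)
+\Bigl(dg^2-\alpha^2p-pb^2\vartheta-\sum_i|\nabla F_{A,i}|^2\Bigr)u^2 .
$$
The function $Y/r$ is smooth in $r^2$ on $[0,1]$ and vanishes at $r=1$. Hence
$Y\nabla r$ is a locally Lipschitz vector field, and we may integrate the middle term by
parts. By Lemma \ref{radial}, the coefficient of $u^2$ becomes
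$$
dg^2-\alpha^2p-\frac n{r^2}g^2-\frac nrY
-\vartheta\Bigl(g'^2-\frac{g^2}{r^2}+pb^2+Y'-\frac Yr\Bigr).
$$
For $r>1$ this is $\gamma^2(d-(n-\vartheta)/r^2)$. For $r<1$ it is an affine function of
$\vartheta$ whose value at $\vartheta=0$ is $S$. Its value at $\vartheta=1$ is
$$
g\Bigl[g''+\Bigl(\frac{n-1}r+2b\Bigr)g'+\Bigl(d-\frac{n-1}{r^2}\Bigr)g\Bigr]
-p\Bigl[b'+b^2+\frac{n-1}rb+\alpha^2\Bigr],
$$
which vanishes by \eqref{odes}. This proves \eqref{energy}. The signs follow from Lemma
\ref{trial}.
\end{proof}

\begin{proposition}\label{first ratio}
Let $\Omega$ be as in Theorem \ref{positive}. Then
$\lambda_2(\Omega)\le\Gamma_n\lambda_1(\Omega)$. If $\Omega$ is connected and equality
holds, then $\Omega$ is a flat ball up to a null set.
\end{proposition}

\begin{proof}
\textbf{Step 1: The inequality.} Dilate so that $\lambda_1=\alpha^2$. We choose the center
as in \cite{We}. The vector field $A\mapsto\int_\Omega F_Au_1^2$ is continuous on $\R^N$
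and points inward on large spheres. By Brouwer's theorem it vanishes at some $A$. The
functions $F_{A,i}u_1$ are then orthogonal to $u_1$, and Proposition \ref{identity} gives
$$
(\lambda_2-\beta^2)\int_\Omega g(r)^2u_1^2\le\sum_iq_{\beta^2}(F_{A,i}u_1)
\le\gamma^2q_{\alpha^2}(u_1)=0 .
$$
The integral is positive, so $\lambda_2\le\beta^2$.

\textbf{Step 2: The case of equality.} Now $u_1>0$ in $\Omega$, and every term on the
right of \eqref{energy} vanishes. Thus $r\le1$ in $\Omega$, and in fact $r<1$ because
$\Delta r^2>0$. Let $B$ be the component of $\{r<1\}\subset M$ that contains $\Omega$. The
zero extension of $u_1$ satisfies $\nabla(u_1/\phi(r))=0$ in $B$, so it is a positive
multiple of $\phi(r)$ there. Consequently $B\setminus\Omega$ is null, and the sets
$B\cap\{r\le\rho\}$, $\rho<1$, are compact.

Moreover $\vartheta=1$ almost everywhere in $B$, which means that $x-A$ is tangent to $M$
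on $B$. The flow of $A-x$ exists for all positive times and acts on the image by
homotheties, so it preserves tangent planes. Each orbit accumulates at one of the finitely
many points of $B$ where $x=A$. The Gauss map therefore takes finitely many values on $B$
and is constant. So $x$ is a proper local isometry from $B$ to a flat unit ball, and hence
an isometry.
\end{proof}

\section{A vector bundle argument and the proof of Theorem \ref{positive}}\label{section4}

The following lemma holds on any Riemannian manifold. Its first inequality is the nodal
domain argument of \cite{AB93}. For the second we use the family $v-tu_1$ introduced by
Song and Zhang \cite{SZ}. We replace their center equations and degree computation by a
characteristic class, so that no trial functions enter. The patching in Step 2 is taken
from \cite[Lemma 2.1]{HSZZ2}.

\begin{lemma}\label{transfer}
Let $\Omega$ be connected and $\Gamma>1$. Suppose that
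$\lambda_2(D)\le\Gamma\lambda_1(D)$ for every non-empty open $D\subset\Omega$. Then
$\lambda_4(\Omega)\le\Gamma\lambda_2(\Omega)$ and
$\lambda_5(\Omega)\le\Gamma\lambda_4(\Omega)$.
\end{lemma}

\begin{proof}
We use the standard fact that $e^\pm\in H_0^1(\{\pm e>0\})$ for continuous
$e\in H_0^1(\Omega)$. The disjoint sets $\{\pm u_2>0\}$ have first eigenvalue at most
$\lambda_2(\Omega)$. Each of them therefore has two eigenvalues not exceeding
$\Gamma\lambda_2(\Omega)$, and the first inequality follows.

For the second, suppose that $\Gamma\lambda_4(\Omega)<\tau<\lambda_5(\Omega)$. For open
$D\subset\Omega$, let $\ind D$ be the largest dimension of a subspace of $H_0^1(D)$ on
which $q_\tau$ is negative definite. By density, it is attained in $C_c^\infty(D)$. It is
monotone, it is additive over disjoint sets, and $\ind\Omega=4$. Identify $\Sph^2$ with
the unit sphere of $\spanop\{u_2,u_3,u_4\}$, and take $u_1>0$.

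\textbf{Step 1: A family of disjoint sets of index two.} Define
$$
D_\pm(v,t)=\{\pm(v-tu_1)>0\},\qquad
O_\pm=\{(v,t)\in\Sph^2\times\R:\ \ind D_\pm(v,t)\ge2\}.
$$
The sets $O_\pm$ are open, because a compact subset of $D_\pm(v,t)$ remains in it for
nearby parameters. They cover $\Sph^2\times\R$. Indeed, $e=v-tu_1$ satisfies
$q_{\lambda_4}(e^+)+q_{\lambda_4}(e^-)\le0$. So one of the sets $D_\pm$ has first
eigenvalue at most $\lambda_4(\Omega)$, and its second eigenvalue is less than $\tau$.

For fixed $v$, the set $D_\pm(v,t)$ increases to $\Omega$ as $t\to\mp\infty$. Hence the
fibers of $O_+$ and $O_-$ over $v$ are non-empty open intervals covering $\R$, and they
meet in a non-empty interval. A partition of unity gives a continuous function $t(v)$ with
$(v,t(v))\in O_+\cap O_-$. This set is invariant under $(v,t)\mapsto(-v,-t)$, so we may
replace $t(v)$ by its odd part.

Put $e_v=v-t(v)u_1$ and $D(v)=\{e_v>0\}$. The sets $D(v)$ and $D(-v)$ are disjoint and have
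index at least two. Therefore $\ind D(v)=2$ for every $v$.

\textbf{Step 2: A trivial bundle of negative planes.} On $C_c^\infty(\Omega)$, consider the
forms $Q_v(\varphi)=q_\tau(e_v^+\varphi)$. They depend continuously on $v$. Each has index
two, since the functions $e_v^+\varphi$ lie in $H_0^1(D(v))$ and include
$C_c^\infty(D(v))$. By compactness of $\Sph^2$, there is one finite-dimensional subspace
of $C_c^\infty(\Omega)$ on which every $Q_v$ has index two. On it, $Q_v$ is a continuous
symmetric matrix with exactly two negative eigenvalues, so its negative spectral subspace
is continuous in $v$. Multiplying by $e_v^+$, we obtain a rank-two bundle $\mathcal N$
over $\Sph^2$, with $\mathcal N(v)\subset H_0^1(D(v))$ and $q_\tau$ negative definite on
$\mathcal N(v)$.

Choose a finite partition of unity $\{\chi_k\}$ on $\Sph^2$ and functions $w_k$ such that
$q_\tau(w_k)<0$ and $w_k\in C_c^\infty(D(v))$ whenever $\chi_k(v)>0$. Let
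$$
f_v=\Bigl(\sum_k\chi_k(v)w_k^2\Bigr)^{1/2}\in H_0^1(D(v)).
$$
Since $|\nabla f_v|^2\le\sum_k\chi_k(v)|\nabla w_k|^2$, we have $q_\tau(f_v)<0$. The map
$v\mapsto f_v$ is continuous in $L^2$ and bounded in $H_0^1$, hence weakly continuous in
$H_0^1$. Thus $q_\tau(f_v,\cdot)$ is a continuous section of the dual bundle
$\mathcal N^*$. It has no zero, for otherwise $\mathcal N(v)\oplus\R f_v$ would be a
negative subspace of dimension three. So $\mathcal N$ is a sum of two real line bundles.
As $\Sph^2$ is simply connected, $\mathcal N$ has a continuous frame $h_1(v),h_2(v)$.

\textbf{Step 3: The contradiction.} Let $P$ be the $L^2$-orthogonal projection onto
$E=\spanop\{u_1,\cdots,u_4\}$. The form $q_\tau$ is negative definite on
$\mathcal N(v)\oplus\mathcal N(-v)$ and positive definite on $E^\perp$. Hence the four
vectors
$$
Ph_i(v)+Ph_i(-v),\qquad Ph_i(v)-Ph_i(-v),\qquad i=1,2,
$$
form a basis of $E$. Two of them are even in $v$ and two are odd. So the trivial bundle of
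rank four over $\R P^2$ is isomorphic to $\R^2\oplus L\oplus L$, where $L$ is the
tautological line bundle. But the total Stiefel-Whitney class of the latter is
$(1+a)^2=1+a^2\ne1$, where $a$ generates $H^1(\R P^2;\mathbb Z/2)$; see \cite[\S4]{MS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
For connected $\Omega$, combine Proposition \ref{first ratio} and Lemma \ref{transfer}. In
general we pass to a component, as in \cite[Section 6]{SZ}. Let $m\le4$ and assume that
$\lambda_m(\Omega)<\lambda_{m+1}(\Omega)$. Some component $D$ has exactly $k$ eigenvalues
not exceeding $\lambda_m(\Omega)$, where $1\le k\le m$. Then
$$
\lambda_{m+1}(\Omega)\le\lambda_{k+1}(D)\le\Gamma_n\lambda_k(D)\le\Gamma_n\lambda_m(\Omega).
$$
A disjoint union of $m$ equal flat balls gives equality.
\end{proof}

\section{The Veronese cone and the proof of Theorem \ref{negative}}\label{section5}

From now on $n\ge200$, that is, $\nu\ge99$. The cone $C_\Sigma$ is $(0,1)\times\Sigma$
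with the metric $dr^2+r^2g_\Sigma$. Let $0=\omega_1<\omega_2\le\cdots$ be the eigenvalues
of $\Sigma$. By separation of variables, the Dirichlet eigenvalues of $C_\Sigma$, with
multiplicity, are
\begin{equation}\label{cone spectrum}
j_{\mu_l,k}^2,\qquad \mu_l=\sqrt{\nu^2+\omega_l},\qquad l,k\ge1 .
\end{equation}
With $\Phi$ as in Lemma \ref{convexity}, put
$$
s_0=\log\nu,\qquad h=\log(1+1/\nu),\qquad G(s)=\Phi(s+h)-\Phi(s).
$$
Then $1/(\nu+1)<h<1/\nu$ and $G(s_0)=\frac12\log\Gamma_n$, so that
\begin{equation}\label{G}
G(s)-\tfrac12\log\Gamma_n=\int_{s_0}^s\int_0^h\Phi''(\sigma+\sigma')\,d\sigma'\,d\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{negative}]
\textbf{Step 1: The submanifold.} Identify $\R^N$ with the trace-free symmetric
$n\times n$ matrices, with the Hilbert-Schmidt norm. The Veronese map
$$
\Theta(\xi)=\sqrt{\frac n{n-1}}\Bigl(\xi\xi^{\mathsf T}-\frac1nI\Bigr),
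\qquad \xi\in\Sph^{n-1},
$$
embeds $\R P^{n-1}$ in the unit sphere of $\R^N$. Call its image $\Sigma$. The induced
metric is $2n/(n-1)$ times the round one. The components of $\Theta$ are spherical
harmonics of degree two, whose round eigenvalue is $2n$. Hence
$-\Delta_\Sigma\Theta=(n-1)\Theta$. It follows that $r\Theta$ is harmonic on
$M=\{r\Theta(\xi):r>0\}$, so $M$ is an embedded $n$-dimensional minimal submanifold. This
is a classical instance of Takahashi's theorem \cite{Ta}.

The domains $\Omega_\rho=\{\rho<r<1\}\subset M$ are smooth, connected and relatively
compact. By the min-max principle, $\lambda_i(\Omega_\rho)\to\lambda_i(C_\Sigma)$ for every
$i$ as $\rho\downarrow0$. It suffices to prove the strict inequalities for $C_\Sigma$.

\textbf{Step 2: The orders.} The eigenfunctions of $\Sigma$ are the spherical harmonics of
even degree $2\ell$. The distinct orders in \eqref{cone spectrum} are therefore
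$\nu_0<\nu_1<\cdots$, where
\begin{equation}\label{orders}
\nu_\ell^2=\nu^2+\frac{2\nu+1}{\nu+1}\,\ell(\ell+\nu)
=(\nu+\ell)^2+\frac{\nu}{\nu+1}\,\ell(\ell-1).
\end{equation}
In particular $\nu_0=\nu$, $\nu_1=\nu+1$ and $\nu_2<\nu+3$. The even harmonics of degree at
most $2\ell$ span a space of dimension $m_\ell=\binom{n+2\ell-1}{2\ell}$. Hence, if
\begin{equation}\label{overtone}
j_{\nu_{\ell+1},1}<j_{\nu,2},
\end{equation}
then $\lambda_{m_\ell}=j_{\nu_\ell,1}^2$ and $\lambda_{m_\ell+1}=j_{\nu_{\ell+1},1}^2$.

\textbf{Step 3: The cancellation.} From \eqref{orders},
$$
(\nu+1)^2\nu_\ell^2-\nu^2\nu_{\ell+1}^2=2\nu\ell(2\ell+1)-\frac{\ell(\nu-\ell)}{\nu+1}.
$$
Let $s_\ell=\log\nu_\ell$. For $1\le\ell\le\nu$, this gives
$$
0<s_\ell+h-s_{\ell+1}
=\frac12\log\frac{(\nu+1)^2\nu_\ell^2}{\nu^2\nu_{\ell+1}^2}
\le\frac{\ell(2\ell+1)}{\nu\,\nu_{\ell+1}^2}.
$$
Since $\Phi'\le1$, we have
$\Phi(s_{\ell+1})-\Phi(s_\ell)\ge G(s_\ell)-(s_\ell+h-s_{\ell+1})$. Under
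\eqref{overtone}, formula \eqref{G} and Lemma \ref{convexity} now yield
\begin{equation}\label{excess}
\frac12\log\frac{\lambda_{m_\ell+1}}{\Gamma_n\lambda_{m_\ell}}
\ge\frac23\,h\,(s_\ell-s_0)\bigl(e^h\nu_\ell\bigr)^{-2/3}
-\frac{\ell(2\ell+1)}{\nu\,\nu_{\ell+1}^2}.
\end{equation}

\textbf{Step 4: The index $n(n+1)/2$.} Take $\ell=1$, so that $m_1=n(n+1)/2$. Condition
\eqref{overtone} holds because, by \eqref{zeros},
$$
j_{\nu_2,1}<\nu+3+1.91(\nu+3)^{1/3}<\nu+3+2\nu^{1/3}<\nu+3.24\nu^{1/3}<j_{\nu,2}.
$$
We have $s_1-s_0=h>1/(\nu+1)$, $e^h\nu_1<\nu+3$ and $\nu_2>\nu+1$. So the right-hand side
of \eqref{excess} exceeds
$$
\frac1{(\nu+1)^2}\Bigl(\frac23(\nu+3)^{-2/3}-\frac3\nu\Bigr).
$$
This is positive if $(2\nu/9)^3>(\nu+3)^2$. For $\nu=99$ the latter reads $10648>10404$,
and it remains true for larger $\nu$ because $\nu^3/(\nu+3)^2$ increases. This proves the
first assertion.

\textbf{Step 5: A larger excess.} Take $\ell=\lfloor\nu^{1/3}/6\rfloor$ and let
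$n\to\infty$. By \eqref{orders}, both $\nu_\ell$ and $\nu_{\ell+1}$ equal
$\nu+(\frac16+o(1))\nu^{1/3}$. Since $\frac16+1.91<3.24$, condition \eqref{overtone} holds
for large $n$. The right-hand side of \eqref{excess} is
$$
\Bigl(\frac19-\frac1{18}+o(1)\Bigr)\nu^{-7/3}.
$$
Hence
$\lambda_{m_\ell+1}/\lambda_{m_\ell}\ge\Gamma_n\exp\bigl((\frac19+o(1))\nu^{-7/3}\bigr)$,
which proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{cones}}\label{section6}

Let $\Sigma$ now be any closed connected minimal submanifold of dimension $n-1$ in a unit
sphere, and keep the notation of \eqref{cone spectrum}. Yang's inequality for such
submanifolds \cite{CY,EHI} states that, for every $L\ge1$,
$$
\sum_{l=1}^L(\omega_{L+1}-\omega_l)^2
\le\frac4{n-1}\sum_{l=1}^L(\omega_{L+1}-\omega_l)\Bigl(\omega_l+\frac{(n-1)^2}4\Bigr).
$$
Let $\bar\omega$ be the mean of $\omega_1,\cdots,\omega_L$. The summands are convex in
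$\omega_l$ on the left and concave on the right. Jensen's inequality therefore gives
$\omega_{L+1}\le n-1+(1+\frac4{n-1})\bar\omega$. Since $n-1=2\nu+1$ and
$1+\frac4{n-1}\le(1+\frac1\nu)^2$, we obtain
\begin{equation}\label{link}
\mu_{L+1}^2\le\Bigl(1+\frac1\nu\Bigr)^2\,\frac1L\sum_{l=1}^L\mu_l^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{cones}]
We may assume that $\lambda_m<\lambda_{m+1}$. Let $k$ be the largest integer with
$j_{\nu,k}^2\le\lambda_m$, and choose $\mu\ge\nu$ such that $j_{\mu,k}^2=\lambda_m$.

\textbf{Step 1: The order $\mu$ is close to $\nu$.} Suppose that $\mu\ge j_{\nu,2}$. Then
$J_\nu$ has two zeros in $(0,\mu]$. By Lemma \ref{sturm}, it has at least $k-1$ further
zeros in $(j_{\mu,1},j_{\mu,k})$. This contradicts the maximality of $k$. Thus
$\mu<j_{\nu,2}$, and \eqref{zeros} gives
$$
0\le\eta\coloneqq\log(\mu/\nu)\le3.4\,\nu^{-2/3}<\tfrac16 .
$$

\textbf{Step 2: The next eigenvalue.} Let $L$ be the number of indices $l$ with
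$\mu_l\le\mu$. Each of them gives an eigenvalue $j_{\mu_l,k}^2\le\lambda_m$, so
$1\le L\le m$. Since $\mu_1=\nu$, inequality \eqref{link} yields
$$
\log\mu<\log\mu_{L+1}\le\log\mu+h+\frac12\log\Bigl(1-\frac{1-e^{-2\eta}}L\Bigr)
\le\log\mu+h-\frac{5\eta}{6m}.
$$
Here we used $1-e^{-2\eta}\ge2\eta(1-\eta)$. The eigenvalue $j_{\mu_{L+1},k}^2$ exceeds
$\lambda_m$, so it is at least $\lambda_{m+1}$. By Lemma \ref{sturm} and the bound
$\Phi'\ge\frac9{10}$,
$$
\frac12\log\frac{\lambda_{m+1}}{\lambda_m}
\le\log\frac{j_{\mu_{L+1},k}}{j_{\mu,k}}
\le\log\frac{j_{\mu_{L+1},1}}{j_{\mu,1}}
\le G(s_0+\eta)-\frac{3\eta}{4m}.
$$
Finally, \eqref{G} and the upper bound for $\Phi''$ give
$$
\frac12\log\frac{\lambda_{m+1}}{\Gamma_n\lambda_m}
\le\eta\Bigl(2\nu^{-5/3}-\frac3{4m}\Bigr).
$$
The right-hand side is at most $6.8\,\nu^{-7/3}$ for every $m$, and it is non-positive
when $m\le\frac38\nu^{5/3}$. This proves both assertions.
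\end{proof}

\begin{thebibliography}{99}

\bibitem{AB91} M.~S. Ashbaugh and R.~D. Benguria, \emph{Isoperimetric bound for
$\lambda_3/\lambda_2$ for the membrane problem}, Duke Math. J. \textbf{63} (1991),
333--341.

\bibitem{AB92a} M.~S. Ashbaugh and R.~D. Benguria, \emph{A sharp bound for the ratio of
the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of Math.
\textbf{135} (1992), 601--628.

\bibitem{AB92b} M.~S. Ashbaugh and R.~D. Benguria, \emph{A second proof of the
Payne-P\'olya-Weinberger conjecture}, Comm. Math. Phys. \textbf{147} (1992), 181--190.

\bibitem{AB93} M.~S. Ashbaugh and R.~D. Benguria, \emph{Isoperimetric bounds for higher
eigenvalue ratios for the $n$-dimensional fixed membrane problem}, Proc. Roy. Soc.
Edinburgh Sect. A \textbf{123} (1993), 977--985.

\bibitem{CC} D. Chen and Q.-M. Cheng, \emph{Extrinsic estimates for eigenvalues of the
Laplace operator}, J. Math. Soc. Japan \textbf{60} (2008), 325--339.

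\bibitem{CY} Q.-M. Cheng and H. Yang, \emph{Estimates on eigenvalues of Laplacian}, Math.
Ann. \textbf{331} (2005), 445--460.

\bibitem{Ch} S.-Y. Cheng, \emph{Eigenfunctions and eigenvalues of Laplacian}, Proc.
Sympos. Pure Math. \textbf{27}, Part 2 (1975), 185--193.

\bibitem{El} \'A. Elbert, \emph{Concavity of the zeros of Bessel functions}, Studia Sci.
Math. Hungar. \textbf{12} (1977), 81--88.

\bibitem{EHI} A. El Soufi, E.~M. Harrell II and S. Ilias, \emph{Universal inequalities for
the eigenvalues of Laplace and Schr\"odinger operators on submanifolds}, Trans. Amer.
Math. Soc. \textbf{361} (2009), 2337--2350.

\bibitem{HTZ} Y. He, Q. Tang and H. Zhang, \emph{Counterexamples to a higher-index
Dirichlet eigenvalue-ratio conjecture}, arXiv:2609.26198.

\bibitem{HSZZ1} L.-H. Huang, Z. Song, Y. Zhou and W. Zou, \emph{On the planar
Payne-P\'olya-Weinberger conjecture for ratios of consecutive Dirichlet eigenvalues},
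arXiv:2611.40467.

\bibitem{HSZZ2} L.-H. Huang, Z. Song, Y. Zhou and W. Zou, \emph{On the
Payne-P\'olya-Weinberger conjecture for the sum of Dirichlet eigenvalue ratios},
arXiv:2612.39193.

\bibitem{LTZ} Y. Li, Q. Tang and H. Zhang, \emph{The Ashbaugh-Benguria reciprocal-gap
conjecture for Dirichlet eigenvalues}, arXiv:2607.01135.

\bibitem{MS} J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Princeton
University Press, 1974.

\bibitem{PPW} L.~E. Payne, G. P\'olya and H.~F. Weinberger, \emph{On the ratio of
consecutive eigenvalues}, J. Math. and Phys. \textbf{35} (1956), 289--298.

\bibitem{QW} C.~K. Qu and R. Wong, \emph{``Best possible'' upper and lower bounds for the
zeros of the Bessel function $J_\nu(x)$}, Trans. Amer. Math. Soc. \textbf{351} (1999),
2833--2859.

\bibitem{SZ} Z. Song and R. Zhang, \emph{A sharp isoperimetric bound for the ratio of the
fifth and fourth eigenvalues of Dirichlet Laplacian}, arXiv:2610.31088.

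\bibitem{Ta} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math.
Soc. Japan \textbf{18} (1966), 380--385.

\bibitem{Th} C.~J. Thompson, \emph{On the ratio of consecutive eigenvalues in
$N$-dimensions}, Stud. Appl. Math. \textbf{48} (1969), 281--283.

\bibitem{Wa} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed.,
Cambridge University Press, 1944.

\bibitem{We} H.~F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional
free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\bibitem{Fourth} \emph{A sharp bound for the fourth consecutive Dirichlet eigenvalue
ratio}, preprint, arXiv:2612.08066.

\end{thebibliography}

\end{document}
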